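\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\skp}[1]{\langle#1\rangle}

\begin{document}

\title[Mean width of random polytopes and moments of the norm]
{On the mean width of random polytopes and the moments of the Euclidean norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the symmetric convex hull of $N$ random
points in a symmetric isotropic convex body $K\subseteq\R^n$ has expected
mean width of order $\sqrt{\log N}L_K$ for $2\leq N\leq e^{\sqrt n}$. The
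only result of convex geometry that we use is Pr\'ekopa's theorem. The lower
bound is a second moment computation. For the upper bound we give a one-page
proof of Paouris' inequality that needs neither concentration of measure nor
a Gaussian comparison theorem.
\end{abstract}
\maketitle

\section{Introduction}

The isotropic constant $L_K$ is a basic parameter of a high-dimensional
convex body. Bourgain's hyperplane conjecture, now a theorem of Klartag and
Lehec \cite{KL1}, states that it is bounded independently of the dimension.
Since the work of Milman and Pajor \cite{MP} on random simplices, it has been
known that $L_K$ also governs the size of polytopes spanned by random points
of $K$.

Dafnis, Giannopoulos and Tsolomitis \cite{DGT} found the order of the
expected querma\ss integrals of such a polytope when the number of points
satisfies $n^2\leq N\leq e^{\sqrt n}$. For the mean width, Alonso-Guti\'errez
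and Prochno \cite[Theorem 1.1]{AP} reached the range
$n\leq N\leq e^{\sqrt n}$. Our purpose is to give a simple proof of their
theorem. We write $a\sim b$ if $a/b$ lies between two positive absolute
constants. In Section \ref{SEC width} we prove the theorem in the following
form, which omits only the degenerate case $N=1$, where $\log N=0$.

\begin{thrm}\label{THM width}
Let $K\subseteq\R^n$ be a symmetric isotropic convex body and
$2\leq N\leq e^{\sqrt n}$. If $Y_1,\dots,Y_N$ are independent and uniformly
distributed in $K$, and $K_N=\conv\{\pm Y_1,\dots,\pm Y_N\}$, then
$$
\E w(K_N)\sim\sqrt{\log N}\,L_K .
$$
\end{thrm}

In \cite{AP}, the lower bound for $N\leq n^2$ comes from Klartag's central
limit theorem and an Orlicz norm formula for the expected support function,
and the remaining estimates are taken from \cite{DGT}. A later and more
general result \cite{AP2} uses the work of Paouris \cite{Pa} on centroid
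bodies and on the tail of the Euclidean norm. Here the lower bound is
obtained for all $N$ at once, by testing the support function against an
average of $N$ shifted Gaussian densities.

The upper bound is the harder half. All the proofs that we know take it from
the results of \cite{Pa}. What is needed is the following form of Paouris'
inequality, which we prove from scratch in Section \ref{SEC moments}.

\begin{thrm}\label{THM moments}
Let $X$ be a symmetric isotropic log-concave random vector in $\R^n$. Then,
for every integer $p\geq1$,
$$
\big(\E\norm{X}_2^p\big)^{1/p}\leq 8(\sqrt n+2p).
$$
\end{thrm}

The simplest earlier proof of Paouris' inequality known to us is due to
Adamczak, Lata{\l}a, Litvak, Oleszkiewicz, Pajor and Tomczak-Jaegermann
\cite{ALLOPT}. They map $X$ into dimension about $p$ by a Gaussian matrix,
and use a norm built from a level set of the resulting density to find one
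direction with small $p$-th moment. They return to $\R^n$ by Gordon's min-max
theorem and Gaussian concentration. The inequality also follows from
stochastic localization, as shown by Lee and Vempala (see \cite{KL2}), and
from the recent solution of the Kannan--Lov\'asz--Simonovits conjecture (see,
for instance, \cite{BKL}).

From \cite{ALLOPT} we keep the Gaussian matrix and the inequality
$f(y)f(0)\leq f(y/2)^2$ for the density of the image. The auxiliary norm, the
choice of a direction, Gordon's theorem and concentration are all dispensed
with. Instead we average the smoothed density over the matrix, which can be
done exactly, and apply Jensen's inequality. Averaging over projections to
produce a Riesz-type kernel is the idea of Kaufman's proof \cite{Ka} of
Marstrand's projection theorem, and random marginals smoothed by a Gaussian
appear in Klartag's work \cite{Kl}. We have not seen them used in this way to
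prove Paouris' inequality.

The other two theorems of \cite{AP} concern the average distribution function
of the marginals of $K$. They follow quickly from the same tools, as we show
in Section \ref{SEC marginals}. That section is not needed for Theorem
\ref{THM width}.

\section{Preliminaries and Notation}

We write $\norm{\cdot}_2$ for the Euclidean norm, $B_2^n$ for its unit ball,
$\sigma$ for the uniform probability on $S^{n-1}$, and $|A|$ for the volume
of a set $A$. The support function and the mean width of a compact convex set
$A$ are
$$
h_A(y)=\max_{x\in A}\skp{x,y},\qquad
w(A)=\int_{S^{n-1}}h_A(\theta)\,d\sigma(\theta).
$$
A symmetric convex body $K$ is isotropic if $|K|=1$ and
$\int_K\skp{x,\theta}^2\,dx=L_K^2$ for all $\theta\in S^{n-1}$.

Throughout, $X$ is a symmetric isotropic log-concave random vector in $\R^n$.
This means that $X$ has an even log-concave density $\rho$ and that
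$\E\skp{X,y}^2=\norm{y}_2^2$ for all $y\in\R^n$. A uniform point of $K/L_K$
is an example. So is the standard Gaussian vector in $\R^n$, which we call
$G$. A subscript on $\E$ lists the variables being integrated, and $c,C$ are
positive absolute constants. For a standard Gaussian variable $g$, recall
that $\E g^p=(p-1)!!\leq p^{p/2}$ for even $p$, and that
\begin{equation}\label{EQU gauss}
\E e^{sg^2/2}=(1-s)^{-1/2}\qquad(s<1).
\end{equation}

We quote one classical result.

\begin{thrm}[Pr\'ekopa \cite{Pr}]
If $\varphi:\R^n\times\R^k\to[0,\infty)$ is log-concave and
$\varphi(\cdot,y)$ is integrable for each $y$, then
$y\mapsto\int_{\R^n}\varphi(x,y)\,dx$ is log-concave.
\end{thrm}

The next lemma is also classical (see \cite{BMP}); we include its proof.

\begin{lem}\label{LEM marginal}
For every $\theta\in S^{n-1}$ and every integer $m\geq1$,
$$
\E\abs{\skp{X,\theta}}^m\leq m!,\qquad
\E e^{\abs{\skp{X,\theta}}/2}\leq2,\qquad
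\sqrt{n/2}\leq\E\norm{X}_2\leq\sqrt n .
$$
\end{lem}

\begin{proof}
Let $\xi=\abs{\skp{X,\theta}}$. By Pr\'ekopa's theorem,
$S(t)=\Pro\{\xi>t\}=2\int_{\{\skp{x,\theta}>t\}}\rho(x)\,dx$ is log-concave
on $[0,\infty)$, and $S(0)=1$. If $t=t_1+\dots+t_m$ with all $t_i>0$, then
$S(t_i)\geq S(t)^{t_i/t}$, and so $S(t)\leq S(t_1)\cdots S(t_m)$. By the
formula for the volume of a simplex,
$$
\frac{\E\xi^m}{m!}=\int_{(0,\infty)^m}S(t_1+\dots+t_m)\,dt_1\cdots dt_m
\leq(\E\xi)^m .
$$
Since $\E\xi\leq1$, this gives the first claim, and summing the exponential
series gives the second. The case $m=2$ gives $\E\xi\geq1/\sqrt2$. The third
claim now follows from $\norm{x}_2\geq n^{-1/2}\sum_j\abs{x_j}$ and
$\E\norm{X}_2^2=n$.
\end{proof}

\section{The expected mean width of a random polytope}\label{SEC width}

Let $X_1,\dots,X_N$ be independent copies of $X$, independent of $G$, and put
$$
H=\max_{1\leq i\leq N}\abs{\skp{X_i,G}}.
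$$
Theorem \ref{THM width} will follow from two estimates for $H$.

\begin{thrm}\label{THM H}
If $2\leq N\leq e^{\sqrt n}$, then
$$
\tfrac1{10}\sqrt{n\log N}\leq(\E H^2)^{1/2}\leq(\E H^4)^{1/4}
\leq500\sqrt{n\log N}.
$$
\end{thrm}

\begin{proof}
For the lower bound, let $\lambda=\sqrt{(\log N)/2}$ and
$$
v_i=\frac{\lambda X_i}{\sqrt n+\norm{X_i}_2},\qquad
W_i=e^{\skp{v_i,G}-\norm{v_i}_2^2/2},\qquad
W=\frac1N\sum_{i=1}^NW_i .
$$
The weight $W_i$ shifts the mean of $G$ to $v_i$, so
$$
\E_G\big[\skp{X_i,G}W_i\big]=\skp{X_i,v_i},\qquad
\E_G[W_iW_j]=e^{\skp{v_i,v_j}} .
$$
Since $H\geq\skp{X_i,G}$ for each $i$, the first identity, the
Cauchy--Schwarz inequality and Lemma \ref{LEM marginal} give
$$
\E[HW]\geq\lambda\,\E\frac{\norm{X}_2^2}{\sqrt n+\norm{X}_2}
\geq\lambda\,\frac{(\E\norm{X}_2)^2}{\sqrt n+\E\norm{X}_2}
\geq\frac{\lambda\sqrt n}{4}.
$$
Next, $\norm{v_i}_2\leq\lambda$, and $\lambda^2\leq\sqrt n/2$ implies
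$\skp{v_i,v_j}\leq\frac12\abs{\skp{X_i,X_j/\norm{X_j}_2}}$. For $i\neq j$ we
condition on $X_j$ and obtain $\E e^{\skp{v_i,v_j}}\leq2$ from Lemma
\ref{LEM marginal}. Hence $\E W^2\leq e^{\lambda^2}/N+2\leq3$, and
$$
\E H^2\geq\frac{(\E[HW])^2}{\E W^2}\geq\frac{n\log N}{96}.
$$

For the upper bound, take $p=4\lceil\log N\rceil$, so that
$4\leq p\leq8\log N\leq8\sqrt n$. Bounding the maximum by the sum, we have
$\E H^p\leq N\,\E g^p\,\E\norm{X}_2^p$. By Theorem \ref{THM moments},
$$
(\E H^4)^{1/4}\leq(\E H^p)^{1/p}\leq e^{1/4}\sqrt p\cdot8(\sqrt n+2p)
\leq500\sqrt{n\log N}.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM width}]
H\"older's inequality gives $\E H^2\leq(\E H)^{2/3}(\E H^4)^{1/3}$, so
Theorem \ref{THM H} implies $\E H\sim\sqrt{n\log N}$. Now take $X_i=Y_i/L_K$.
Then $h_{K_N}(G)=L_KH$. Since $G/\norm{G}_2$ is uniform on the sphere and
independent of $\norm{G}_2$,
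$$
L_K\,\E H=\E\norm{G}_2\cdot\E w(K_N).
$$
Finally, $\E\norm{G}_2\sim\sqrt n$ by Lemma \ref{LEM marginal} applied to $G$.
\end{proof}

\begin{remark}
The proof shows that $\E w(\conv\{\pm X_1,\dots,\pm X_N\})\sim\sqrt{\log N}$
for every symmetric isotropic log-concave distribution. Symmetry can be
dropped, as in \cite{AP2}. Indeed, if the $X_i$ are only centered and the
$X_i'$ are independent copies, the result applies to $(X_i-X_i')/\sqrt2$.
Moreover, $\E H\leq\E\max_i\abs{\skp{X_i-X_i',G}}\leq2\,\E H$ by Jensen's
inequality and the triangle inequality.
\end{remark}

\section{Moment Estimates}\label{SEC moments}

In this section we prove Theorem \ref{THM moments}, using nothing from
Section \ref{SEC width}. We measure the mass near a point $x\in\R^n$ by the
potential
$$
U(x)=\int_{\R^n}\Big(2+\frac{\norm{x-x'}_2^2}{n}\Big)^{-p}\rho(x')\,dx'.
$$
One-dimensional estimates will show that $U$ is small far from the origin.
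The following lemma says that $X$ seldom falls where $U$ is small.

\begin{lem}\label{LEM potential}
For every integer $p\geq1$ we have $\E\,U(X)^{-1/2}\leq8^p$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a $2p\times n$ matrix with independent $N(0,1/n)$ entries and
let $Z$ be a standard Gaussian vector in $\R^{2p}$, with $X,\Gamma,Z$
independent. Put
$$
f_\Gamma(y)=\int_{\R^n}e^{-\norm{y-\Gamma x'}_2^2/2}\rho(x')\,dx',
\qquad y\in\R^{2p}.
$$
For fixed $x,x'$, the $2p$ coordinates of $\Gamma(x-x')+Z$ are independent
centered Gaussians of variance $1+\norm{x-x'}_2^2/n$. Hence, by
\eqref{EQU gauss},
\begin{equation}\label{EQU average}
U(x)=\E_{\Gamma,Z}\,f_\Gamma(\Gamma x+Z).
\end{equation}

Now fix $\Gamma$. The vector $\Gamma X+Z$ has density $(2\pi)^{-p}f_\Gamma$.
This density is positive, and it is log-concave by Pr\'ekopa's theorem, so
$\sqrt{f_\Gamma(y)f_\Gamma(0)}\leq f_\Gamma(y/2)$. Therefore
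$$
\E_{X,Z}\,f_\Gamma(\Gamma X+Z)^{-1/2}
=\int_{\R^{2p}}\frac{\sqrt{f_\Gamma(y)}}{(2\pi)^p}\,dy
\leq\int_{\R^{2p}}\frac{f_\Gamma(y/2)}{(2\pi)^p\sqrt{f_\Gamma(0)}}\,dy
=\frac{4^p}{\sqrt{f_\Gamma(0)}} .
$$
By Jensen's inequality and isotropy,
$$
f_\Gamma(0)\geq\exp\big(-\tfrac12\E_X\norm{\Gamma X}_2^2\big)
=\exp\Big(-\frac12\sum_{i,j}\Gamma_{ij}^2\Big).
$$
We apply Jensen's inequality for the convex function $t^{-1/2}$ to
\eqref{EQU average}, and then use the last two displays and
\eqref{EQU gauss}. This gives
\begin{align*}
\E\,U(X)^{-1/2}&\leq\E\,f_\Gamma(\Gamma X+Z)^{-1/2}\\
&\leq4^p\,\E\exp\Big(\frac14\sum_{i,j}\Gamma_{ij}^2\Big)
=4^p\Big(1-\frac1{2n}\Big)^{-np}\leq8^p,
\end{align*}
because $(1-\frac1{2n})^n\geq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM moments}]
Fix $x\in\R^n$ and write $x=\norm{x}_2\theta$ with $\theta\in S^{n-1}$. Then
$$
\norm{x}_2\leq\norm{x-X}_2+\abs{\skp{X,\theta}}
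\leq\Big(2+\frac{\norm{x-X}_2^2}{n}\Big)^{1/2}
\big(\sqrt n+\abs{\skp{X,\theta}}\big).
$$
Divide by the first factor on the right, raise to the power $2p$ and take
expectations. By Minkowski's inequality and Lemma \ref{LEM marginal},
$$
\norm{x}_2^{2p}\,U(x)\leq\E\big(\sqrt n+\abs{\skp{X,\theta}}\big)^{2p}
\leq(\sqrt n+2p)^{2p}.
$$
Thus $\norm{x}_2^p\leq(\sqrt n+2p)^p\,U(x)^{-1/2}$ for every $x$, and Lemma
\ref{LEM potential} yields $\E\norm{X}_2^p\leq8^p(\sqrt n+2p)^p$.
\end{proof}

The proof of Theorem \ref{THM width} is now complete.

\section{Supergaussian and Subgaussian Estimates}\label{SEC marginals}

As a by-product we recover Theorems 1.2 and 1.3 of \cite{AP}. For a symmetric
isotropic convex body $K\subseteq\R^n$, let
$$
F(t)=\int_{S^{n-1}}|\{x\in K:\abs{\skp{x,\theta}}\geq tL_K\}|\,d\sigma(\theta).
$$

\begin{cor}
We have $F(t)\geq e^{-Ct^2}$ for $1\leq t\leq\sqrt n/6$, and
$F(t)\leq e^{-ct^2}$ for $1\leq t\leq n^{1/4}$. If
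$K\subseteq D\sqrt nL_KB_2^n$ with $D\geq1$, then $F(t)\leq e^{-ct^2/D^2}$
for all $t\geq1$.
\end{cor}

\begin{proof}
Let $X$ be uniform in $K/L_K$, and let $\eta=\sqrt n\abs{\theta_1}$ with
$\theta$ uniform on $S^{n-1}$ and independent of $X$. By rotation invariance,
$F(t)=\Pro\{\norm{X}_2\,\eta\geq t\sqrt n\}$.

Suppose that $1\leq t\leq\sqrt n/6$, so that $n\geq36$. The density of $\eta$
on $[0,\sqrt n]$ is $a_n(1-s^2/n)^{(n-3)/2}$, where
$2a_n\geq\Pro\{\eta\leq2\}\geq\frac34$. On $[2t,3t]$ we have
$s^2/n\leq\frac14$, so the density there is at least $\frac38e^{-9t^2}$. By
Lemma \ref{LEM marginal} and the Paley--Zygmund inequality,
$\Pro\{\norm{X}_2\geq\sqrt n/2\}\geq c$. Hence
$F(t)\geq c\,\Pro\{\eta\geq2t\}\geq e^{-Ct^2}$.

We prove the two upper bounds together, setting $D=24$ for the first. In both
cases $(\E\norm{X}_2^p)^{1/p}\leq D\sqrt n$ for all positive integers
$p\leq t^2$; in the first case this is Theorem \ref{THM moments}. For even
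$p$ we have $\E\eta^p\leq\E g^p\leq p^{p/2}$, since
$\E\norm{G}_2^p\geq n^{p/2}$. By Markov's inequality,
$F(t)\leq(D\sqrt p/t)^p$ for even $p\leq t^2$. If $t\geq2eD$, the largest
even $p\leq t^2/(eD)^2$ gives $F(t)\leq e^{-t^2/(2e^2D^2)}$. If
$1\leq t\leq2eD$, it is enough to show that $F(1)\leq\frac58$. For each fixed
$u\in S^{n-1}$, the density of $\skp{X,u}$ is even and log-concave, hence
non-increasing on $[0,\infty)$. Therefore
$\Pro\{\abs{\skp{X,u}}<1\}\geq\frac12\Pro\{\abs{\skp{X,u}}<2\}\geq\frac38$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALLOPT}
R.~Adamczak, R.~Lata{\l}a, A.~E.~Litvak, K.~Oleszkiewicz, A.~Pajor and
N.~Tomczak-Jaegermann, \emph{A short proof of Paouris' inequality},
Canad. Math. Bull. \textbf{57} (2014), 3--8; arXiv:1205.2515.

\bibitem{AP}
D.~Alonso-Guti\'errez and J.~Prochno, \emph{On the Gaussian behavior of
marginals and the mean width of random polytopes},
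Proc. Amer. Math. Soc. \textbf{143} (2015), 821--832; arXiv:1205.6174.

\bibitem{AP2}
D.~Alonso-Guti\'errez and J.~Prochno, \emph{On the geometry of random convex
sets between polytopes and zonotopes}, arXiv:1608.00830.

\bibitem{BMP}
R.~E.~Barlow, A.~W.~Marshall and F.~Proschan, \emph{Properties of probability
distributions with monotone hazard rate},
Ann. Math. Statist. \textbf{34} (1963), 375--389.

\bibitem{BKL}
P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{DGT}
N.~Dafnis, A.~Giannopoulos and A.~Tsolomitis, \emph{Querma\ss integrals and
asymptotic shape of random polytopes in an isotropic convex body},
Michigan Math. J. \textbf{62} (2013), 59--79.

\bibitem{Ka}
R.~Kaufman, \emph{On Hausdorff dimension of projections},
Mathematika \textbf{15} (1968), 153--155.

\bibitem{Kl}
B.~Klartag, \emph{A central limit theorem for convex sets},
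Invent. Math. \textbf{168} (2007), 91--131.

\bibitem{KL1}
B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing
problem using Guan's bound}, arXiv:2412.15044.

\bibitem{KL2}
B.~Klartag and J.~Lehec, \emph{Isoperimetric inequalities in high-dimensional
convex sets}, arXiv:2406.01324.

\bibitem{MP}
V.~D.~Milman and A.~Pajor, \emph{Isotropic position and inertia ellipsoids
and zonoids of the unit ball of a normed $n$-dimensional space},
Lecture Notes in Math. \textbf{1376}, Springer, 1989, 64--104.

\bibitem{Pa}
G.~Paouris, \emph{Concentration of mass on convex bodies},
Geom. Funct. Anal. \textbf{16} (2006), 1021--1049.

\bibitem{Pr}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\end{thebibliography}

\end{document}
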